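\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Tx}{{\rm Tx}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1:}}

\title{Graphs with nonnegative Ricci curvature and no $4$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is {\em nonnegatively curved} if its Ricci curvature, in the sense of
Lin, Lu and Yau, is nonnegative on every edge. We classify the connected
nonnegatively curved graphs without $4$-cycles. Those of minimum degree at
least two are the infinite path, the cycles $C_n$ ($n\neq4$), and exactly $105$
further graphs. If leaves are allowed, every example other than a path, a cycle
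or a star has at most $30$ vertices, with equality only for the
icosidodecahedral graph. This contains both the classification of Ricci-flat
graphs of girth at least five and that of positively curved graphs without
$4$-cycles.
\end{abstract}

\section{Introduction}

A complete Riemannian manifold whose Ricci curvature has a positive lower bound
is compact. Manifolds of nonnegative Ricci curvature form a much larger class,
which includes the Ricci-flat ones, and their diameter is not controlled. The
same is true of graphs, as lattices and discrete tori show. In this paper we
show that, apart from paths, cycles and stars, every large nonnegatively curved
graph contains a $4$-cycle, and we determine the small ones that do not.

Ollivier \cite{Oll} defined a Ricci curvature for Markov chains on metric spaces
by optimal transport. We use the modification $\kappa$ for graphs due to Lin, Lu
and Yau \cite{LLY11}. Our graphs are simple, connected and locally finite, with
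at least one edge. A graph is {\em Ricci-flat}, {\em nonnegatively curved} or
{\em positively curved} if $\kappa=0$, $\kappa\ge0$ or $\kappa>0$ on all edges.
It is {\em $C_4$-free} if it has no $4$-cycle, induced or not.

Lin, Lu and Yau \cite{LLY14} classified the Ricci-flat graphs of girth at least
five. After the correction by Cushing, Kangaslampi, Lin, Liu, Lu and Yau
\cite{Err,Cubic}, the list consists of the infinite path, the cycles of length
at least six, and the dodecahedral, half-dodecahedral, Petersen and Triplex
graphs. He, Luo, Yang and Yuan \cite{HLYY} treated Ricci-flat graphs of girth
four with vertex-disjoint $4$-cycles, and Bai, Lu and Yau \cite{BLY} those of
maximum degree at most four.

H.~Lin and You \cite{LY} proved that there are six positively curved $C_4$-free
graphs of minimum degree at least two: $C_3$, $C_5$, $F_2$, $F_3$, $T$, and the
line graph of the Petersen graph. Here $F_k$ consists of $k$ triangles with a
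common vertex, and $T$ is $K_4$ with the three edges at one vertex subdivided
once. For nonnegative curvature, Han and Wang \cite{HW} studied subcubic graphs
of large diameter, and Xia \cite{Xia} settled girth at least six, even with
edge weights. Hua and Y.~Lin \cite{HL} treated girth at least five for the
Bakry--\'Emery curvature, which is a different notion.

We weaken both hypotheses of \cite{LLY14}: triangles are allowed, and the
curvature need only be nonnegative.

\begin{theorem}\label{t1}
A $C_4$-free graph of minimum degree at least two is nonnegatively curved if and
only if it is the two-way infinite path, a cycle $C_n$ with $n\ne4$, or one of
the following $105$ pairwise nonisomorphic graphs:
\begin{enumerate}
\item the $14$ graphs of girth five in Proposition \ref{p1};
\item the line graphs of the $53$ graphs other than $K_{1,3}$ in Proposition
\ref{p2};
\item $F_3$, $F_4$ and $T$;
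\item the graphs $A_1,\dots,A_{13}$ of Table \ref{tA} and $B_1,\dots,B_{22}$ of
Table \ref{tB}.
\end{enumerate}
\end{theorem}

The assumption on the minimum degree can be removed.

\begin{theorem}\label{t2}
A $C_4$-free graph is nonnegatively curved if and only if it is a finite or
infinite path, a cycle, a star, or is obtained from $C_3$, $C_5$ or one of the
$105$ graphs above by attaching leaves (possibly none) subject to conditions
{\rm (C1)} and {\rm (C2)} of Lemma \ref{crit}. In the last case it has at most
$30$ vertices, with equality only for the icosidodecahedral graph.
\end{theorem}

\begin{corollary}\label{flat}
The $C_4$-free Ricci-flat graphs are the two-way infinite path, the cycles $C_n$
with $n\ge6$, the dodecahedral, half-dodecahedral, Petersen, Triplex and
icosidodecahedral graphs, and the octahedron with the six edges between two
opposite faces subdivided once.
\end{corollary}

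The graphs in Corollary \ref{flat} have maximum degree at most four, so they
belong to the class studied in \cite{BLY}. What the corollary adds is that no
assumption on degrees is needed. Our proofs use neither the earlier
classifications nor a computer.

Section 2 turns the curvature condition into a condition on degrees and
$5$-cycles. Theorem \ref{t1} is proved in Section 3, and Theorem \ref{t2} and
Corollary \ref{flat} in Section 4. The last section shows that the $4$-cycle
cannot be replaced by any other cycle.

\section{Notation and Lemmas}

We write $d_x$ for the degree of $x$, $\Gamma(x)$ for its set of neighbors,
$N(x)=\Gamma(x)\cup\{x\}$, and $x\sim y$ for adjacency. Let $m_x^\alpha$ be the
measure with mass $\alpha$ at $x$ and $(1-\alpha)/d_x$ at each neighbor, and let
$W$ be the transportation distance for the graph metric. The curvature of an
edge $xy$ is
$$\kappa(x,y)=\lim_{\alpha\to1}\frac{1-W(m_x^\alpha,m_y^\alpha)}{1-\alpha}.$$
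Put $\Delta f(x)=d_x^{-1}\sum_{u\sim x}(f(u)-f(x))$. M\"unch and Wojciechowski
\cite{MW} proved that
\begin{equation}\label{mw}
\kappa(x,y)=\inf\{\Delta f(x)-\Delta f(y):\ f\text{ is $1$-Lipschitz},\
f(x)=0,\ f(y)=1\}.
\end{equation}
It suffices to define $f$ on $N(x)\cup N(y)$, since Lipschitz functions extend.
The constraints are integer bounds on differences, so the infimum is attained at
an integer-valued $f$.

From now until Section 5, all graphs are $C_4$-free. Thus two vertices have at
most one common neighbor; if they have one, we call them {\em linked}. An edge
lies in at most one triangle, and is {\em triangular} or {\em plain} according
as it does or not. An edge $xy$ with $d_x\le d_y$ has {\em type} $(d_x,d_y)$. A
{\em $k$-path} has $k$ edges, and a {\em pentagon} is a $5$-cycle. Pentagons have
no chords, so they never use two edges of a triangle. A $3$-path lies in at most
one pentagon.

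For an edge $xy$, put $X=\Gamma(x)\setminus N(y)$ and $Y=\Gamma(y)\setminus
N(x)$. Let $M$ be the bipartite graph of linked pairs in $X\times Y$. Its edges
correspond bijectively to the pentagons through $xy$. Formulas like the next
one are known in various forms; see \cite{BM,MP}.

\begin{lemma}\label{formula}
Let $a=d_x\le d_y=b$. Give weight $1/a$ to the vertices of $X$ and $1/b$ to those
of $Y$, and let $\mu$ be the least weight of a vertex cover of $M$. Then
$$\kappa(x,y)=\begin{cases}
2/a+2/b-2+\mu&\text{if $xy$ is plain},\\
3/a+4/b-2+\mu&\text{if $xy$ is triangular}.\end{cases}$$
\end{lemma}
\pf Let $f$ in \eqref{mw} be integer-valued. Put $g=f+1$ on $X$ and $g=2-f$ on
$Y$. Then $g\ge0$ and the support of $g$ covers $M$, so
$\|g\|:=\frac1a\sum_Xg+\frac1b\sum_Yg\ge\mu$. The quantity
$\Delta f(x)-\Delta f(y)$ equals
$$\frac2a+\frac2b-2+\|g\|\qquad\text{or}\qquad
\frac3a+\frac4b-2+\Big(\frac1a-\frac1b\Big)f(z)+\|g\|,$$
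according as $xy$ is plain or lies in a triangle $xyz$. Since $f(z)\ge0$, this
gives the lower bound. For equality, let $g$ be the indicator of a lightest cover
and let $f(z)=0$. The resulting $f$ is $1$-Lipschitz, because there is no edge
from $X\cup\{z\}$ to $Y$, and unlinked pairs in $X\times Y$ have distance $3$.
\eop

In particular, a pendant edge has curvature $2/b>0$. Let $\pi$ be the number of
pentagons through an edge and $\nu$ the matching number of $M$. Lemma
\ref{formula} and K\"onig's theorem give
\begin{equation}\label{values}
\begin{array}{ll|l}
&\text{type}&\kappa\\ \hline
\text{plain}&(2,b)&2/b-1+\min\{1/2,\pi/b\}\\
&(3,3)&(\nu-2)/3\\ \hline
\text{triangular}&(2,b)&4/b-1/2\\
&(3,b)&4/b-1+\min\{1/3,\pi/b\}\\
&(4,4)&(\nu-1)/4
\end{array}
\end{equation}
The next lemma extends \cite[Lemma 3]{LLY14}.

\begin{lemma}\label{crit}
A $C_4$-free graph is nonnegatively curved if and only if the following hold.
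\begin{itemize}
\item[\rm(C1)] Every plain nonpendant edge either has type $(2,b)$ with $b\le4$
and $\pi\ge b-2$, or has type $(3,3)$ and every $2$-path containing it lies in a
pentagon.
\item[\rm(C2)] Every triangular edge has type $(2,b)$ with $b\le8$, or type
$(3,b)$ with $b\le6$ and $\pi\ge b-4$, or type $(4,4)$ with $\pi\ge1$.
\end{itemize}
\end{lemma}
\pf For the listed types, the conditions are equivalent to $\kappa\ge0$ by
\eqref{values}. Here we use that a spanning subgraph of $K_{2,2}$ has a perfect
matching exactly when it has no isolated vertex.

Since $X$ covers $M$, we have $\kappa\le1/a+2/b-1$ on plain edges and
$\kappa\le1/a+4/b-1$ on triangular edges. This excludes all other types except
triangular $(4,5)$ and $(5,5)$. A vertex of degree $5$ has a plain edge by
parity, and that edge must be pendant. So for these two types $M$ is covered by
two vertices of $Y$, and $\kappa\le\frac34+\frac45-2+\frac25<0$.
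\eop

\begin{lemma}\label{degree}
Let $G$ be nonnegatively curved, and not a star.
\begin{enumerate}
\item If $d_y\ge6$, then $d_y\le8$ and $G$ is some $F_k$ with center $y$, possibly
with leaves at $y$.
\item If $G$ has no leaves, every vertex of degree $4$ lies in a triangle.
\end{enumerate}
\end{lemma}
\pf 1. All nonpendant edges at $y$ are triangular. It suffices to exclude
neighbors of degree $3$, which can occur only if $d_y=6$. Such a neighbor $x$ has
a plain edge $xx'$ with $x'\notin N(y)$. The vertices $x'$ are distinct; let $S$
be the set of them. Two pentagons pass through $yx$, so $x'$ has two neighbors in
$S$. By (C1), $d_{x'}=3$. Hence $S$ induces a union of disjoint cycles of lengths
$3$, $5$ or $6$. If $xyz$ is a triangle, then $zxx'$ lies in a pentagon, which has
the form $zxx'wz'$ with $w\in S$. So $x'\leftrightarrow z'$ splits each cycle into
pairs of vertices at distance two. None of $C_3,C_5,C_6$ can be split in this way.

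2. Otherwise the four neighbors have degree $2$. Their other neighbors are four
distinct vertices, each adjacent to two of the others by (C1). These contain a
$4$-cycle.
\eop

We next describe the graphs of girth five that we need. The notation
$J+P,P',\dots$ means that the paths $P,P',\dots$ are added to $J$; letters not
already used in $J$ denote new vertices. A {\em $k$-handle} is an added $k$-path
with new inner vertices.

\begin{itemize}
\item $D_{12}$ is the dodecahedral graph. Its subgraphs $D_2,D_3,D_4,D_6$ are
formed by the faces that, respectively, contain a given edge, contain a given
vertex, meet a given edge, or meet a given face. So $D_6$ is the
half-dodecahedral graph. The graph $D^*$ is $D_3$ together with the three faces
adjacent to two of its faces.
\item $\Theta$ is the union of the paths $pmq$, $pa_1b_1q$, $pa_2b_2q$, and
\begin{gather*}
\Theta'=\Theta+a_1a_1'a_2'a_2,\qquad\Theta''=\Theta'+b_1b_1'b_2'b_2,\\
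\Sigma=\Theta''+a_1'w_1b_1',\ a_2'w_2b_2',\ w_1uw_2.
\end{gather*}
\item $Q$ is the $8$-cycle $c_0s_0c_1s_1c_2s_2c_3s_3$ with the chords $c_0c_2$,
$c_1c_3$.
\item $\Pi$ is the Petersen graph; $\Pi-v$ and $\Pi-e$ arise by deleting a vertex
or an edge. Thus $\Pi-v$ is a hexagon with its three long diagonals subdivided.
\item The Triplex $\Tx$ is the $9$-cycle on $\mathbb Z_9$ with three more
vertices $t_0,t_1,t_2$, where $t_j\sim j,j+3,j+6$. Note that
$\Tx-t_0\cong\Theta''+a_2'b_1'$, the $9$-cycle being
$mpa_1a_1'a_2'b_1'b_2'b_2q$.
\end{itemize}

In the next two lemmas, $H$ is a subcubic graph of girth five in which every
nonpendant edge lies in a pentagon, and $H_0$ is $H$ without its leaves. If $v$
has degree $2$ in the subgraph under discussion, $v'$ denotes its third neighbor.
An assertion about $v'$ includes its existence.

\begin{lemma}\label{theta}
\begin{enumerate}
\item If $H\supseteq\Pi-v$, then $H_0$ is $\Pi-v$, $\Pi-e$ or $\Pi$.
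\item If $H$ contains $Q$ but not $\Pi-v$, the existing $s_i'$ are distinct and
outside $Q$. A pentagon through $s_i's_ic_{i+1}$ requires $s_i'\sim s_{i+1}'$, and
one through $s_i's_ic_i$ requires $s_i'\sim s_{i-1}'$.
\item If $H$ contains $\Theta$ but not $Q$, the existing $m',a_i',b_i'$ are
distinct and outside $\Theta$, and $m'$ is not adjacent to both $a_i'$ and $b_i'$.
Up to the symmetries of $\Theta$, pentagons have the following requirements.
$$\begin{array}{l|l}
\text{a pentagon through}&\text{requires}\\ \hline
a_1pa_2&a_1'\sim a_2'\\
m'mp&m'\sim a_1'\text{ or }m'\sim a_2'\\
a_1'a_1p&a_1'\sim m'\text{ or }a_1'\sim a_2'\\
a_1'a_1b_1&a_1',b_1'\text{ linked}
\end{array}$$
\item In item 3, suppose that $a_1'\sim a_2'$, $b_1'\sim b_2'$, and $a_i',b_i'$ have
a common neighbor $w_i$ for $i=1,2$. If some $w_i$ is in $\Theta''$, then
$H\supseteq\Tx-t_0$. If not, and $w_1a_1'a_2'$ lies in a pentagon, then
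$H_0=\Sigma$.
\item If $H\supseteq\Tx-t_0$ and $j\in\{0,3,6\}$, a pentagon through the path
$j',j,j\pm1$ requires $j'=(j\pm3)'$.
\end{enumerate}
\end{lemma}
\pf Two vertices at distance at most $3$ in a subgraph cannot be joined by a new
edge, and two at distance at most $2$ cannot have a new common neighbor. So in
each item the third neighbors lie outside the subgraph.

1. Let $m_1,m_2,m_3$ be the subdividing vertices. A pentagon through $m_i'm_i$
continues through two vertices of the hexagon and another $m_j$. So $m_i'$ is a
leaf or is adjacent to at least two of the $m_j$. There is at most one vertex of
the latter kind. Any edge from it to a vertex other than the $m_j$ is a bridge,
hence pendant.

2. If $s_i'=s_{i+2}'$, we get $\Pi-v$. A pentagon through $s_0's_0c_1$ cannot
continue to $c_3$, since $s_0'\not\sim s_2,s_3$. So it is $s_0's_0c_1s_1s_1'$.

3. The only possible coincidences are $a_1'=b_2'$ and $a_2'=b_1'$, and each gives
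$Q$. If $a_1'\sim m'\sim b_1'$, the cycle $mpa_1a_1'm'b_1'b_1q$ and its chords form
$Q$. The table follows by continuing each path, as in item 2.

4. If $w_1\in\Theta''$, it is $a_2'$ or $b_2'$, which gives $\Tx-t_0$; likewise for
$w_2$. Otherwise $w_1\ne w_2$, and the pentagon is $w_1a_1'a_2'w_2u$ with $u$ new.
So $H\supseteq\Sigma$. The only vertices of degree $2$ in $\Sigma$ are $m$ and $u$,
at distance $5$, so no further edge at them lies in a pentagon.

5. A pentagon through $0',0,1$ has its last vertex in $\{3,t_2,4,7\}$. Only $3$ can
be adjacent to $0'$.
\eop

Two pentagons of $H$ with a common $2$-path form a $\Theta$. So if $H$ contains no
$\Theta$, every $2$-path lies in at most one pentagon. Filling each pentagon with a
disc then turns $H_0$ into a connected surface $S$, possibly with boundary. This
surface, and the need to treat overlapping pentagons separately, come from
\cite{LLY14,Err}.

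\begin{lemma}\label{surface}
Suppose that $H$ contains no $\Theta$. If $H$ is cubic, then $H=D_{12}$. If a
finite disc tiled by pentagons maps to $S$, bijectively on the edges and pentagons
at each vertex, then the map is an isomorphism.
\end{lemma}
\pf In the cubic case, make each face a regular spherical pentagon with angles
$2\pi/3$. Then $S$ is complete of constant positive curvature, so it is covered by
the dodecahedron, with degree $1$ or $2$. Degree $2$ gives the Petersen graph, which
contains $\Theta$. In the second statement the map is a covering, and its degree
divides the Euler characteristic of the disc, which is $1$.
\eop

\section{Proof of Theorem \ref{t1}}

Let $G$ have minimum degree at least two. By Lemma \ref{crit}, the $2$-regular
graphs other than $C_4$ are nonnegatively curved, as are $F_3$, $F_4$ and $T$.
Assume from now on that $G$ is nonnegatively curved and is not $2$-regular, $F_3$
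or $F_4$. A vertex of degree $5$ would carry a leaf. So by Lemma \ref{degree}, all
degrees are at most $4$, and every vertex of degree $4$ lies in a triangle.

We call a vertex an {\em ear} if it has degree $2$ and lies in a triangle. A vertex
of degree $3$ is a {\em corner} if it lies in a triangle and a {\em fork} otherwise.
A vertex of degree $4$ in exactly one triangle is a {\em hub}. The four subsections
below treat four mutually exclusive cases, which cover all possibilities.

\subsection{Graphs without triangles}

\begin{proposition}\label{p1}
If $G$ has no triangle, then it is one of
$$D_2,\ D_3,\ D_4,\ D_6,\ D_{12},\ \Theta,\ \Theta',\ \Sigma,\ Q,\
\Pi-v,\ \Pi-e,\ \Pi,\ \Tx-t_0,\ \Tx .$$
All fourteen graphs are nonnegatively curved.
\end{proposition}
\pf Here $G$ is subcubic. By (C1), the union of its pentagons is nonempty and
contains all edges at each of its vertices, so it is $G$. Thus Lemmas \ref{theta}
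and \ref{surface} apply. Recall that every path $uvw$ with $d_u=d_v=3$ lies in a
pentagon.

\case{1} {\em $G$ contains $\Theta$.} If $G\supseteq\Pi-v$, use Lemma
\ref{theta}(1). Otherwise, if $G\supseteq Q$ and some $s_i'$ exists, repeated use of
item 2 gives the $4$-cycle $s_0's_1's_2's_3'$. So $G=Q$.

Suppose that $G$ contains no $Q$. By item 3, if some $a_i'$ exists then
$a_1'\sim a_2'$, and similarly for the $b_i'$. If $m'$ exists, then some $a_i'$ and
some $b_j'$ exist. If $a_i'$ has degree $3$, then $b_i'$ exists. Hence $G$ is $\Theta$
or $\Theta'$, or else $a_1'\sim a_2'$ and $b_1'\sim b_2'$. In the last case the paths
$a_i'a_ib_i$ lie in pentagons, and item 4 gives $G=\Sigma$ or $G\supseteq\Tx-t_0$. By
item 5, any additional edge in the latter case forces $0'=3'=6'$, that is, $G=\Tx$.

\case{2} {\em $G$ contains no $\Theta$.} An edge of type $(3,3)$ lies in exactly two
pentagons, and any other edge in exactly one. By parity, a vertex of degree $3$ has
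zero or two neighbors of degree $2$. In the first case we call it {\em inner}. In the
second it lies in just two pentagons, both containing its edge of type $(3,3)$.

If there is no inner vertex, the two pentagons on an edge of type $(3,3)$ have no
other vertex of degree $3$, and $G=D_2$ by Lemma \ref{surface}. In the same way, if
the subgraph induced by the inner vertices has a component that is a vertex or an
edge, the pentagons meeting that component give $G=D_3$ or $G=D_4$.

Otherwise there is a path $abc$ of inner vertices. In the pentagon $abcde$, both $d$
and $e$ have degree $3$ and two neighbors of degree $3$, so the whole pentagon is inner.
If none of its five outer neighbors is inner, then $G=D_6$. If one is, the same
argument, applied around the pentagon, shows that the five adjacent pentagons are
inner. Each of these again has an inner outer neighbor. So $G$ is cubic and
$G=D_{12}$.

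\medskip
Conversely, every edge of the fourteen graphs lies in a pentagon. In the $D_i$,
$\Theta$, $\Theta'$ and $\Sigma$, drawn in the plane, each edge of type $(3,3)$
separates two pentagonal faces. In the other six graphs every $2$-path lies in a
pentagon. So (C1) holds.
\eop

\subsection{Graphs with a triangle but no hub or fork}

Here the triangles and plain edges partition $E(G)$ into cliques. Every ear lies in
one of them and every other vertex in two. Thus $G$ is the line graph $L(H)$, where
$H$ has a vertex for each clique and a leaf for each ear. The graph $H$ is determined
by $G$. It is subcubic and has a vertex of degree $3$, and its leaves are adjacent to
vertices of degree $3$. It has girth at least five, because a triangle of $H$ would give
a triangle of $G$ that is not one of the cliques.

Pentagons of $G$ correspond to pentagons of $H$, and edges of $G$ to $2$-paths of $H$.
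We describe a path or cycle of $H$ by its sequence of degrees. Then (C1) and (C2)
become
\begin{itemize}
\item[(L)] every $333$-path and every $322$-path lies in a pentagon, and every
$323$-path lies in two pentagons.
\end{itemize}
The two pentagons through a $323$-path use both remaining edges at each of its ends.
Conversely, for any $H$ with all these properties, $L(H)$ is $C_4$-free and
nonnegatively curved, with minimum degree at least two.

\begin{proposition}\label{p2}
There are exactly $54$ such graphs $H$. They are the following, with the number of
graphs in brackets.
\begin{enumerate}
\item An edge with either two leaves or a pentagon attached at each end. $[3]$
\item $K_{1,3}$; a pentagon with one leaf at each of one, two or three consecutive
vertices; $D_2$; $D_3$; $D_2$ with a leaf at $x_1$; and $D_2$ with leaves at $x_1$ and
$y_2$. Here the pentagons of $D_2$ are $xx_iu_iy_iy$, $i=1,2$. $[8]$
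\item A face $F$ of $D_{12}$ together with a set of adjacent faces, no three of them
consecutive, and a leaf at each vertex of $F$ still of degree $2$. $[5]$
\item $D_4$ with a leaf at the middle of each of its two $323$-paths; $D^*$; $D_{12}$.
$[3]$
\item $\Pi-v$, $\Pi-e$, $\Pi$, $\Tx-t_0$, $\Tx$ or $\Sigma$, with one leaf at each vertex
of a set of vertices of degree $2$. $[4+3+1+4+1+3]$
\item $Q$ with $3$-handles on zero, one or two disjoint pairs $\{s_i,s_{i+1}\}$, and
with one leaf at each vertex of a set of the remaining $s_j$. $[6+3+1]$
\item Each of the following, with or without a leaf at $m$: $\Theta$; $\Theta$ with
leaves at $a_1,b_1$; $\Theta$ with a $4$-handle from $a_1$ to $b_1$; $\Theta''$. Also
$\Theta$ with a $3$-handle from $a_1$ to $m$ and a leaf at $b_1$. $[8+1]$
\end{enumerate}
\end{proposition}
\pf A {\em thread} is a path or cycle whose ends have degree $3$ and whose inner
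vertices, at least one in number, have degree $2$. By (L), every vertex of degree $2$
is on a thread, and every thread lies in a pentagon.

Suppose that a nonpendant edge $uv$ lies in no pentagon. Then $d_u=d_v=3$, and by (L)
the other two neighbors of $u$ have degree at most $2$. If they are not both leaves,
they lie with $u$ on a pentagon. No $323$-path starts at $u$, since one of its pentagons
would use $uv$. So this pentagon has degrees $32222$. The same holds at $v$, giving item
1. Apart from $K_{1,3}$, we may now assume that Lemmas \ref{theta} and \ref{surface}
apply.

\case{1} {\em $H$ contains no $\Theta$.} There is no $323$-path, so each pentagon has
degrees $32222$, $33222$, $33322$ or $33333$. Call the last kind {\em full}. The subgraph
$K$ induced by the vertices of degree $3$ is connected, since each thread is completed
to a pentagon by a path of $K$.

Suppose that no pentagon is full. Each $2$-path of $K$ is then completed by its own
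thread. So a vertex of degree $k$ in $K$ is an end of at most $3-k$ such paths. It
follows that $K$ is $K_{1,3}$ or a path on at most four vertices. If $K=K_{1,3}$, the
three threads give $D_3$. If $K$ is a path on four vertices, its two threads leave
room only for a leaf at each end. If $K$ is a path on three or two vertices, one thread
joins its ends, and there may be one more, joining the ends of an edge of $K$. If $K$
is a vertex, we have a pentagon with a leaf. This gives item 2.

Now let $F=v_1\cdots v_5$ be full, and let $w_i$ be the third neighbor of $v_i$. Let
$E_i$ be the other pentagon through $v_iv_{i+1}$, if it exists; we call it a neighbor of
$F$. By (L), $w_i$ has degree $1$, $2$ or $3$ according as none, one or both of
$E_{i-1},E_i$ exist. Since there is no $323$-path,
\begin{equation}\label{rule}
E_i\text{ is full if and only if both $E_{i-1}$ and $E_{i+1}$ exist,}
\end{equation}
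and otherwise the vertex of $E_i$ between $w_i$ and $w_{i+1}$ has degree $2$.

If some full pentagon has five neighbors, they are all full, and by \eqref{rule} each
has five neighbors. So $H$ is cubic and $H=D_{12}$. Otherwise, suppose that some full
$F$ has four neighbors $E_1,\dots,E_4$. Then $F,E_2,E_3$ are full and pairwise adjacent,
and each has exactly four neighbors by \eqref{rule}. This gives $D^*$. Otherwise, if some
full $F$ has neighbors $E_1,E_2,E_3$, then $E_2$ is full with neighbors $E_1,F,E_3$ only.
This gives $D_4$ with two leaves. The remaining possibilities form item 3. In each case
Lemma \ref{surface} shows that no vertices are identified.

\case{2} {\em $H$ contains $Q$.} If $H\supseteq\Pi-v$, Lemma \ref{theta}(1) puts $H$ in
item 5. Otherwise we use Lemma \ref{theta}(2). Suppose that $s_1'$ has degree $3$. By (L)
it is adjacent to $s_0'$ and $s_2'$. Either $s_0'$ has degree $3$ or $s_0s_0's_1'$ is a
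$323$-path. In both cases $s_0's_0c_0$ lies in a pentagon, so $s_0'\sim s_3'$. Similarly
$s_2'\sim s_3'$, and we have a $4$-cycle. Hence each $s_i'$ is a leaf, or has degree $2$
and is adjacent to one of $s_{i\pm1}'$. This is item 6.

\case{3} {\em $H$ contains $\Theta$ but not $Q$.} We use Lemma \ref{theta}(3). If $a_i'$
exists and $b_i'$ does not, then $a_ib_iq$ is a $323$-path and $a_i'a_ib_i$ lies in a
pentagon, which is impossible. So $a_i'$ exists if and only if $b_i'$ does. If none of
these four exists, then $m'$ is a leaf or is absent.

Suppose that $a_1',b_1'$ exist and $a_2',b_2'$ do not. Recall that $m'$ is not adjacent to
both. So $m'$ does not have degree $3$. If $a_1'$ had degree $3$, then $a_1'\sim m'$, and
the $323$-path $mm'a_1'$ would put $m'mq$ in a pentagon, forcing $m'\sim b_1'$. So $a_1'$,
and likewise $b_1'$, has degree at most $2$. Therefore at most one of the following
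holds: $a_1'\sim m'$; $b_1'\sim m'$; $a_1',b_1'$ have a common neighbor $w$. In the last
case $d_w=2$, since otherwise the $323$-path $a_1a_1'w$ forces $a_1'\sim m'$. Those of
$a_1',b_1',m'$ not involved are leaves, if they exist. These graphs are in item 7.

Finally suppose that all $a_i',b_i'$ exist. Then $a_1'\sim a_2'$ and $b_1'\sim b_2'$. If all
four have degree $2$, we get $\Theta''$, possibly with a leaf at $m$. Otherwise let $a_1'$
have degree $3$. Then $a_1'a_1b_1$ lies in a pentagon. So does $a_2'a_2b_2$, because $a_2'$
has degree $3$ or $a_2a_2'a_1'$ is a $323$-path. Thus Lemma \ref{theta}(4) applies. If
$w_1,w_2$ are new, then $w_1$ has degree $3$ or $a_1'w_1b_1'$ is a $323$-path. So
$w_1a_1'a_2'$ lies in a pentagon and $H_0=\Sigma$. Otherwise $H\supseteq\Tx-t_0$. If $0'$,
say, exists and is not a leaf, we may assume $0'=3'$ by Lemma \ref{theta}(5). Whether its
degree is $2$ or $3$, (L) puts the path $0',0,8$ in a pentagon. So $0'=6'$ and $H=\Tx$.
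These graphs are in item 5.

\medskip
Conversely, the graphs in items 1--4 have no $323$-path, and their threads and
$333$-paths lie in the pentagons described. In $Q$ and the six basic graphs of item 5,
every $2$-path lies in a pentagon and every $323$-path in two. In $\Theta$, the only
$2$-paths outside pentagons are $a_1pa_2$ and $b_1qb_2$, and in item 7 these are
$333$-paths only in $\Theta''$, where they are completed. Every added handle completes a
pentagon. So (L) holds throughout.

For the counts, note that the automorphisms of each basic graph in item 5 induce all
permutations of its vertices of degree $2$, and those of $Q$ act on the $s_i$ as the
symmetries of a square.
\eop

Since $L(K_{1,3})=C_3$, this case contributes $53$ graphs.

\subsection{Graphs with a hub}

In the last two cases we construct $G$ step by step. A vertex is {\em saturated} when all
its edges have been found. We use (C1), often without comment, in the following form.
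\begin{itemize}
\item[(R)] A plain edge with an end of degree at least $3$ lies in a pentagon. If both
ends have degree at least $3$, then both have degree exactly $3$, and every $2$-path
containing the edge lies in a pentagon.
\end{itemize}

\begin{lemma}\label{close}
Let $J\subseteq G$ have minimum degree at least two, and suppose that all its vertices
other than $v$ are saturated. Then $G=J$, unless $v$ is an ear of $J$ with no neighbor of
degree $4$.
\end{lemma}
\pf A single further edge at $v$ would be a bridge, contrary to (R). If there are two,
then $v$ has degree $2$ in $J$, and no cycle uses both an old and a new edge at $v$. If the
old edges are plain, they have type $(2,4)$ and lie in at most one pentagon, contrary to
(C1). If they are triangular, they lie in no pentagon, so neither has type $(4,4)$.
\eop

Write $[abc]$ for a triangle. Let $A=[ypq]+s_1x_1yx_2s_2$ and $A'=A+[s_1s_2w]$. In the
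tables, $n_k$ is the number of vertices of degree $k$.

\begin{table}[ht]
$$\begin{array}{l|l|c}
&\text{definition}&(n_2,n_3,n_4)\\ \hline
A_1&A+s_1rs_2,\ qr,\ [pp_1p_2],\ p_1s_1,\ p_2s_2&(2,6,2)\\
A_2&A+s_1p_1pp_2s_2,\ s_1q_1qq_2s_2&(6,2,3)\\
A_3&A_2+q_1q_2,\ s_1e_1q_1,\ s_2e_2q_2,\ e_1we_2&(5,2,7)\\
A_4&A+s_1s_2,\ s_1w_1pw_2s_2&(5,2,2)\\
A_5&A+s_1s_2,\ s_1w_1p,\ s_2w_2q,\ w_1uw_2&(3,6,1)\\
A_6&A'+s_1z_1pz_2s_2&(6,0,4)\\
A_7&A'+s_1z_1pr_1w,\ s_2z_2qr_2w&(6,0,6)\\
A_8&A'+pw,\ s_1z_1q&(3,4,2)\\
A_9&A_8+s_2z_2q&(4,2,4)\\
A_{10}&A'+[pwe]&(4,2,3)\\
A_{11}&A_{10}+s_1z_1q&(4,2,4)\\
A_{12}&A_{11}+s_2z_2q&(5,0,6)\\
A_{13}&A_{10}+qabe&(4,4,3)
\end{array}$$
\caption{The graphs with a hub.}\label{tA}
\end{table}

\begin{proposition}\label{p3}
If $G$ has a hub, then it is one of $A_1,\dots,A_{13}$.
\end{proposition}
\pf Let $y$ be a hub with triangle $[ypq]$. Its other neighbors $x_1,x_2$ have degree $2$.
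We call their second neighbors $s_1,s_2$ the {\em feet} of $y$. The feet are distinct and
are not adjacent to $p$ or $q$, so we have a copy of $A$. By (C1) for $yx_i$,
\begin{equation}\label{feet}
s_i\text{ is linked to at least two of }p,\ q,\ x_{3-i}.
\end{equation}
The last of these means $s_1\sim s_2$. Each foot has degree at least $3$ and a plain edge.

\case{1} {\em Some hub has nonadjacent feet.} Then $s_i$ has common neighbors $p_i$ with
$p$ and $q_i$ with $q$, all outside $A$. No $p_i$ is equal or adjacent to a $q_j$, and we
cannot have both $p_1=p_2$ and $q_1=q_2$.

Suppose that $q_1=q_2=r$. The neighbors $q,s_1,s_2$ of $r$ are pairwise nonadjacent and have
degree at least $3$. By (R), $r$ is a fork and these three have degree $3$. The path
$s_2rs_1$ lies in a pentagon, and $s_2$ is not linked to $x_1$. So it is linked to $p_1$,
which means $p_1\sim p_2$. The edges $s_ip_i$ are plain, so all vertices are saturated and
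$G=A_1$.

Now let $p_1,p_2,q_1,q_2$ be distinct. If $p_1\not\sim p_2$ and $q_1\not\sim q_2$, all four
have degree $2$, each $s_i$ has three plain edges, and $G=A_2$. If $p_1\sim p_2$ and
$q_1\sim q_2$, then by (R) the $s_i$ are forks and the $p_i,q_i$ are corners. But then
$p_2p_1s_1$ lies in no pentagon, contrary to (R).

So let $q_1\sim q_2$ and $p_1\not\sim p_2$. The $p_i$ have degree $2$, and $q_{3-i}$ is linked
to neither $x_i$ nor $p_i$. By (R), $s_iq_i$ lies in a triangle $[s_iq_ie_i]$. The $e_i$ are
new and distinct, and all other vertices are saturated. The pentagon through $q_1q_2$
required by (C2) must be $q_1e_1we_2q_2$. No pentagon contains $e_is_i$. So $d_{e_i}=3$ by
(C2) and $d_w=2$ by (R). Thus $G=A_3$.

\medskip
From now on, the feet of every hub are adjacent.

\case{2} {\em $s_1s_2$ is plain.} The $s_i$ are forks, with distinct nonadjacent third
neighbors $w_i$. By \eqref{feet}, each $w_i$ is adjacent to $p$ or $q$. If both are adjacent
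to $p$, they have degree $2$, and $G=A_4$ by Lemma \ref{close}. So let $w_1\sim p$ and
$w_2\sim q$. The pentagon through $w_2s_2s_1$ gives a common neighbor $u$ of $w_1,w_2$. Since
$G$ is $C_4$-free, $u$ is new and is not adjacent to $p$ or $q$. Hence $p,q,w_1,w_2$ have
degree $3$, and $G=A_5$ by Lemma \ref{close}.

\medskip
In the remaining cases $G\supseteq A'$. If $s_i$ has a fourth neighbor $z_i$, then $s_i$ is a
hub and $d_{z_i}=2$. One foot of $s_i$ is $y$, so the other is $p$ or $q$. Thus $z_i\sim p$ or
$z_i\sim q$.

\case{3} {\em $w$ is adjacent to neither $p$ nor $q$.} By \eqref{feet} both $z_i$ exist, say
$z_1\sim p$. If $z_2\sim p$, we have $A_6$, in which only $q$ and $w$ can be unsaturated.
Their distance in $A_6$ is $4$ and $q\not\sim w$, so no pentagon contains $qy$ or $qp$. By (C2)
and (R), $d_q=2$, and Lemma \ref{close} gives $G=A_6$.

If $z_2\sim q$, then $p$ is not linked to $s_2$. By \eqref{feet} for the hub $s_1$, it has a
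common neighbor $r_1$ with $w$. Then $p$ is a hub and $d_{r_1}=2$. The same holds for $q$, so
$G=A_7$.

\case{4} {\em $w\sim p$.} Now $w$ is the common neighbor of $p$ and $s_i$, so any $z_i$ is
adjacent to $q$. If $pw$ is plain, then $d_p=d_w=3$, and the pentagon through $qpw$ shows that
some $z_i$ exists. By Lemma \ref{close}, $G$ is $A_8$ or $A_9$.

Otherwise there is a triangle $[pwe]$, and $G\supseteq A_{10}$. A pentagon through $qy$ must be
$qyx_is_iz_i$. If $d_q=4$, then some $z_i$ exists by (C2), so $q$ is a hub with foot $s_i$. Its
other foot is a neighbor of $s_i$ with degree at least $3$ and a plain edge, hence is $s_{3-i}$.
So both $z_i$ exist, and $G=A_{12}$ by Lemma \ref{close}. The same lemma gives $A_{10}$ if
$d_q=2$, and $A_{11}$ if $d_q=3$ and some $z_i$ exists.

Finally let $d_q=3$ with no $z_i$. Neither $qy$ nor $ew$ lies in a pentagon, and the pentagon
through the plain edge at $q$ must be $aqpeb$. Then $d_e=3$ by (C2) and $d_a=d_b=2$ by (R). Thus
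$G=A_{13}$.
\eop

\subsection{Graphs with a triangle and a fork but no hub}

Now a vertex with a plain edge has degree at most $3$. Moreover,
\begin{itemize}
\item[(N)] if a vertex of a triangle has two neighbors outside that triangle, they are adjacent.
\end{itemize}

\begin{table}[ht]
$$\begin{array}{l|l|c}
&\text{definition}&(n_2,n_3,n_4)\\ \hline
B_1&[xx_1x_2]+xy,\ x_1u_1y_1yy_2u_2x_2&(4,4,0)\\
B_2&B_1+x_1e_1u_1&(4,4,1)\\
B_3&B_2+x_2e_2u_2,\ e_1we_2&(3,6,2)\\
B_4&B_3+e_1f_1wf_2e_2&(4,4,5)\\
B_5&B_4+f_1abf_2&(4,6,5)\\
B_6&B_1+u_1wu_2&(3,6,0)\\
B_7&B_1+x_2e_2u_2,\ u_1we_2&(3,6,1)\\
B_8&B_1+y_1t_1u_2,\ t_1x_2&(2,6,1)\\
B_9&B_1+y_1t_1u_2,\ t_1u_1&(1,8,0)\\
B_{10}&B_9+x_1e_1u_1&(2,6,2)\\
B_{11}&B_8+y_2t_2u_1,\ t_2x_1&(0,8,2)\\
B_{12}&B_1+y_1t_1t_2y_2&(4,6,0)\\
B_{13}&B_{12}+x_1e_1u_1t_1e_3t_2u_2e_2x_2,\ e_1we_2,\ we_3&(0,8,6)\\
B_{14}&B_{12}+u_2t_2,\ x_2e_2u_2&(3,6,2)\\
B_{15}&B_{14}+u_1u_1't_1't_1,\ u_1'e_2t_1'&(0,10,3)\\
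B_{16}&B_{14}+u_1u_1't_1't_1,\ x_1u_1',\ t_1'e_2&(0,10,3)\\
B_{17}&B_{14}+u_1u_1't_1't_1,\ x_1u_1'wt_1't_2,\ we_2&(0,8,6)\\
B_{18}&B_{17}+wfe_2&(1,6,8)\\
B_{19}&B_{12}+u_1st_2,\ x_2e_2u_2,\ se_2&(1,10,1)\\
B_{20}&B_{12}+x_1e_1u_1,\ e_1t_1't_1&(3,8,1)\\
B_{21}&B_{12}+u_1su_2,\ t_1tt_2,\ st&(0,12,0)\\
B_{22}&B_{20}+x_2e_2u_2,\ e_2t_2't_2,\ e_1we_2,\ t_1'wt_2'&(0,10,5)
\end{array}$$
\caption{The graphs with no hub in which a fork is adjacent to a corner.}\label{tB}
\end{table}

\begin{proposition}\label{p4}
If $G$ has a triangle and a fork but no hub, then it is $T$ or one of $B_1,\dots,B_{22}$.
\end{proposition}
\pf Suppose first that no fork is adjacent to a corner. Take a shortest path from a fork $y$ to a
triangle. Its inner vertices have degree $2$, so by (R) it lies in a pentagon. This pentagon contains
a triangular edge, so it is $yx_1t_1t_2x_2$, where $t_1,t_2$ are corners of a triangle $[t_1t_2t_3]$
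and $d_{x_1}=d_{x_2}=2$. A pentagon through the third edge $yx_3$ must be $x_3yx_it_it_3$. Then $t_3$
is a corner, $d_{x_3}=2$, and $G=T$.

Now let the fork $y$ be adjacent to the corner $x$. By (C1), the graph $M$ of $xy$ has a perfect
matching. Its two pentagons give a copy of $B_1$, which is induced because $G$ is $C_4$-free and $y$
is a fork. If $x_i$ has a fourth neighbor, we call it $e_i$. By (N), $e_i\sim u_i$. The vertices
$e_1,e_2$ are distinct and nonadjacent, and $e_i\not\sim u_{3-i}$. Each $y_i$ has degree at most $3$,
and its third neighbor, if any, is called $t_i$. In each case below we assume that no choice of
$(x,y)$ and of $B_1$ falls under an earlier case.

\case{1} {\em Neither $t_i$ exists.} Suppose that $u_1$ is a fork, with third neighbor $w$. The path
$wu_1y_1$ lies in no pentagon, so $d_w=2$. The pentagon through $x_2x_1u_1$ shows that $w\sim u_2$ or
$w\sim e_2$. In either case all vertices are saturated, and $G$ is $B_6$ or $B_7$.

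If neither $u_i$ is a fork, then for each $i$ either $d_{u_i}=2$ or $e_i$ exists. If at most one $e_i$
exists, $G$ is $B_1$ or $B_2$ by Lemma \ref{close}. If both do, the pentagon through $x_1x_2$ required
by (C2) is $x_1e_1we_2x_2$. If $d_w=2$, then $G=B_3$. Otherwise, since no pentagon contains $e_iu_i$,
(R) gives triangles $[e_if_iw]$. So $G\supseteq B_4$, and only $f_1,f_2$ can be unsaturated. No
pentagon contains $e_if_i$, so $d_{f_i}\le3$, and any third neighbor of $f_i$ has degree $2$. If $f_1$
has a third neighbor $a$, the pentagon through $af_1$ must be $af_1wf_2b$. Hence $G$ is $B_4$ or $B_5$.

\case{2} {\em Only $t_1$ exists.} The pentagon through $y_2yy_1$ gives $t_1\sim u_2$, and $d_{u_2}=3$.
If $t_1\sim x_2$, then $t_1\not\sim u_1$, so $y_1$ is a fork and $d_{t_1}=3$. Only $u_1$ and $x_1$ can
be unsaturated. For a third neighbor $u'$ of $u_1$, the path $u'u_1y_1$ would lie in no pentagon. So
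$d_{u_1}=2$ and $G=B_8$.

If $t_1\not\sim x_2$, then $u_2$ is a fork. The pentagon through $x_1x_2u_2$ gives a common neighbor of
$x_1$ and $t_1$. It is not $e_1$, as $t_1e_1u_1y_1$ would be a $4$-cycle. So $t_1\sim u_1$. Only
$x_1,u_1$ can be unsaturated, and by (N) and Lemma \ref{close}, $G$ is $B_9$ or $B_{10}$.

\medskip
From now on both $t_i$ exist. They are distinct, and $t_i\not\sim x_i$. The pentagon through $t_1y_1y$
shows that $t_1$ is adjacent to $t_2$, $u_2$ or $x_2$, and the last implies $t_1\sim u_2$ by (N). The
same holds with the indices exchanged. Since $G$ is $C_4$-free, $t_1\sim t_2$ excludes both
$t_1\sim u_2$ and $t_2\sim u_1$.

\case{3} {\em $t_1\not\sim t_2$.} Then $t_1\sim u_2$ and $t_2\sim u_1$. Suppose that
$d_{u_1}=d_{u_2}=3$, so that the $y_i$ are forks. If neither $t_1x_2$ nor $t_2x_1$ is an edge, the
$u_i$ are forks and $x_2x_1u_1$ lies in no pentagon, contrary to (R). If only $t_1x_2$ is an edge, then
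$d_{t_2}=2$ by Lemma \ref{close}, and the pair $(x_1,u_1)$ falls under Case 2. If both are edges,
$G=B_{11}$.

Suppose instead that $d_{u_1}=4$. Its triangles must be $[u_1y_1t_1]$ and $[u_1x_1t_2]$. Then
$t_1\not\sim x_2$, so $u_2$ and $y_2$ are forks and all vertices are saturated. Again $G\cong B_{11}$,
with the path of forks $yy_2u_2$ in place of $y_1yy_2$.

\medskip
In the remaining cases $G\supseteq B_{12}$, and the only other possible edges between its vertices are
$u_1t_1$ and $u_2t_2$. If $y_i$ is a fork, then $u_i,t_i$ have degree at most $3$. Their third neighbors
$u_i',t_i'$, if any, are distinct and outside $B_{12}$.

\medskip\noindent{\bf Claim:} {\em Let $y_1$ be a fork. Then the following hold, and similarly for $y_2$.
\begin{itemize}
\item[\rm(a)] If $t_1'$ exists, then $u_1'$ exists and $t_1'\sim u_1'$.
\item[\rm(b)] If $u_1'$ exists, then $u_1'\sim t_1'$ or $u_1'\sim t_2$.
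\item[\rm(c)] If $u_1$ is a fork, then $u_1'\sim u_2$ or $u_1'\sim e_2$.
\end{itemize}}
Indeed, by (R) the paths $t_1't_1y_1$, $u_1'u_1y_1$ and $x_2x_1u_1$, respectively, lie in pentagons. The
first two pentagons do not pass through $y$, whose neighbors are saturated. The third does not pass
through $y_1$, which is not linked to $x_2$. Finally, in (a), $t_1'\sim x_1$ would give $t_1'\sim u_1$ by
(N), and hence a $4$-cycle. This proves the claim.

\case{4} {\em $y_1$ and $y_2$ are corners.} The configuration is symmetric in the three neighbors of $y$.
A common neighbor of $x_2$ and $t_1$ would be adjacent to $u_2$ and $t_2$ by (N), giving a $4$-cycle. So
$x_2x_1u_1$ lies in no pentagon that continues through $y_1$ or $t_1$, and $x_1u_1$ cannot be plain. By
symmetry, the edges $x_1u_1$, $x_2u_2$, $t_1t_2$ lie in triangles, with distinct nonadjacent apexes
$e_1,e_2,e_3$. By (C2) for $x_1x_2$, $u_1t_1$ and $u_2t_2$, every two apexes have a new common neighbor.
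If these three common neighbors were distinct, they would be pairwise adjacent by (N), and some edge would
lie in two triangles. So one vertex $w$ is adjacent to all the $e_i$. It is a fork, and $G=B_{13}$.

\case{5} {\em $y_1$ is a fork and $y_2$ is a corner.} There is a symmetry exchanging $x,x_1,x_2,u_1$ with
$y_2,t_2,u_2,t_1$. No vertex outside $B_{12}$ has neighbors in both $\{x_1,u_1\}$ and $\{t_1,t_2\}$, since
by (N) it would be adjacent to $u_1$ and $t_1$. Thus $x_1$ is linked to neither $t_2$ nor $y_2$. By (R),
$x_2u_2$ is not plain, so $e_2$ exists. By the claim, either $u_1',t_1'$ both exist and are adjacent, or
neither exists. In the latter case $G=B_{14}$ by Lemma \ref{close}.

In the former case, by (c) and symmetry, $u_1'\sim e_2$ if $u_1$ is a fork, and $t_1'\sim e_2$ if $t_1$ is
a fork. If both are forks, $G=B_{15}$. If only $t_1$ is a fork, then $u_1'=e_1$, so $t_1'$ is a fork and
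$G=B_{16}$. If both are corners, then $u_1'\sim x_1$, $t_1'\sim t_2$, and neither is adjacent to $e_2$. The
pentagon through $x_1x_2$ gives a new common neighbor $w$ of $u_1'$ and $e_2$, and $w\sim t_1'$ by (N). Only
$w,e_2$ can be unsaturated. By (N) and Lemma \ref{close}, $G$ is $B_{17}$ or $B_{18}$.

\case{6} {\em $y_1$ and $y_2$ are forks.} Since the earlier cases are excluded, no fork is adjacent to two
corners.

Suppose that $u_1'=t_2'=s$. By (a), $s\sim u_2'$. Also $t_1'$ does not exist, since by (a) $t_1t_1'st_2$
would be a $4$-cycle. So $t_2$ is a fork and $\Gamma(s)=\{u_1,t_2,u_2'\}$. Then $u_1$ is a fork, and (c)
gives $u_2'=e_2$. Thus $G=B_{19}$.

We may now assume that $u_i'\ne t_j'$ for all $i,j$. By the claim, for each $i$ the vertices $u_i',t_i'$ are
both absent or are adjacent. If all four are absent, $G=B_{12}$. If only $u_1',t_1'$ exist, then $u_1$ is a
corner by (c), so $u_1'=e_1$. The path $t_1't_1t_2$ lies in no pentagon, so $d_{t_1'}=2$ and $G=B_{20}$.

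Let all four exist. If both $u_i$ are forks, then neither $e_i$ exists, and $u_1'=u_2'$ by (c). This vertex
has degree $3$, so $t_1'=t_2'$ and $G=B_{21}$.

If $u_1$ is a fork and $u_2$ a corner, then $e_2=u_2'$ is adjacent to $u_1'$ and $t_2'$, so $u_1'\sim t_2'$ by
(N). As $u_1'$ has degree $3$, we get $t_1'=t_2'$. Then $y_2$ is adjacent to the two corners $u_2,t_2$, which
is excluded.

If both $u_i$ are corners, then $u_i'=e_i$ and the $t_i$ are forks. So $t_1',t_2'$ are distinct and
nonadjacent. The pentagon through $t_2't_2t_1$ gives them a common neighbor $w$, which is not $e_1$ or $e_2$
by (N). Thus $\Gamma(t_i')=\{t_i,e_i,w\}$. The pentagon through $x_1x_2$ gives a common neighbor of $e_1,e_2$.
It differs from $t_1'$, so it is adjacent to $t_1'$ by (N), and hence equals $w$. Thus $G=B_{22}$.
\eop

\noindent{\bf End of the proof of Theorem \ref{t1}:} The graphs in the two tables are $C_4$-free and have
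maximum degree at most $4$. To verify Lemma \ref{crit} for them, one needs a pentagon through each plain edge of
type $(2,3)$ and each triangular edge of type $(4,4)$, two pentagons through each plain edge of type $(2,4)$, and
two pentagons that separate at both ends of each plain edge of type $(3,3)$. These are read off directly from
the tables, and no other plain type except $(2,2)$ occurs.

The triples $(n_2,n_3,n_4)$ distinguish the graphs within each table, except for four pairs. The graphs $A_9$
and $A_{11}$ have two and three triangles. The graphs $B_3$ and $B_{14}$ have one and two forks. The two forks
are adjacent in $B_{17}$ but not in $B_{13}$. The vertices of degree $4$ form a triangle in $B_{15}$ but not in
$B_{16}$. The total is $14+53+3+13+22=105$.
\eop

\section{Proofs of Theorem \ref{t2} and Corollary \ref{flat}}

\noindent{\bf Proof of Theorem \ref{t2}:} Sufficiency follows from Lemma \ref{crit}. Let $G$ be nonnegatively
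curved and not a path, a cycle or a star. By (C1), a nonpendant bridge has type $(2,2)$. The edges next to it are
then bridges too, so $G$ would be a path. Hence the graph $G_0$ obtained by deleting all leaves has minimum degree
at least two. The deletion preserves triangles and pentagons and only lowers degrees, and it does not affect the
ends of a plain edge of type $(3,3)$. So $G_0$ satisfies (C1) and (C2), and Theorem \ref{t1} applies. By (C1), no
leaf can be attached to the infinite path or to $C_n$ with $n\ge6$. This proves the first assertion.

For the bound, we may assume by Lemma \ref{degree} that all degrees in $G$ are at most $5$, and then that
$G_0\neq C_3$. Suppose that $v$ carries at least two leaves. A plain edge of $G_0$ at $v$ would have type $(2,4)$
in $G$, and its two pentagons would give $v$ three neighbors in $G_0$, which is impossible. So $v$ is an ear of
$G_0$. Its edges lie in no pentagon, so by (C2) it carries exactly two leaves and has no neighbor of degree $4$.
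Note also that no leaf can be attached at an end of an edge of $G_0$ that is plain of type $(2,4)$ or $(3,3)$, or
triangular of type $(4,4)$. Call such ends {\em rigid}.

All vertices of $D_{12}$ and of the icosidodecahedral graph $L(D_{12})$ are rigid. These graphs have $20$ and $30$
vertices. Any other $G_0$ not coming from Proposition \ref{p2} has at most $15$ vertices and at most two ears, and
if it has more than $12$ vertices, at least four are rigid. So $|V(G)|\le28$.

Let $G_0=L(H)$ with $H\ne D_{12}$ from Proposition \ref{p2}. Then $H$ has at most $22$ edges and at most five
leaves. If it has at most $11$ edges, then $|V(G)|\le2\cdot11+5=27$. In every other $H$ of the list, the vertices of
degree $3$ induce a connected graph on at least three vertices, and no pentagon has degrees $32222$. So every ear and
every vertex of degree $4$ in $G_0$ has a neighbor of degree $4$. Every other vertex is an end of a plain edge that
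either has type $(3,3)$, or has type $(2,3)$ and lies in only one pentagon. By Lemma \ref{crit}, only ears carry
leaves, at most one each. Thus $|V(G)|\le22+5=27$.
\eop

\noindent{\bf Proof of Corollary \ref{flat}:} Pendant edges have positive curvature, so we go through Theorem
\ref{t1} using \eqref{values}. The graphs $C_5,D_2,D_3,D_4$ have an edge of type $(2,2)$ in a pentagon. The graphs
$\Theta$, $\Theta'$, $\Sigma$, $Q$, $\Pi-v$, $\Pi-e$, $\Tx-t_0$ have an edge of type $(2,3)$ in two pentagons. Such
edges have $\kappa>0$. The other triangle-free graphs in Theorem \ref{t1} are Ricci-flat.

At an ear, some edge has $\kappa>0$. At a corner, the pentagon through the plain edge contains a triangular edge of
type $(3,3)$ or $(3,4)$, which has $\kappa>0$. The graphs with a triangle but no ear or corner are $L(\Pi)$, $L(\Tx)$,
$L(D_{12})$, $A_2$ and $A_7$. The first two have an edge with $\nu=2$, because $\Pi$ and $\Tx$ contain $\Theta$. The
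graph $A_2$ has an edge of type $(2,3)$ in two pentagons. In $L(D_{12})$ and in the subdivided octahedron $A_7$, each
triangular edge has type $(4,4)$ and lies in exactly one pentagon, and each plain edge has type $(2,4)$ and lies in
two. These two graphs are Ricci-flat.
\eop

\section{Graphs with $4$-cycles}

We end with two remarks, based on known constructions, which show that the remaining hypothesis is the right one.

First, no other cycle lengths can replace $4$. For $k\ge3$, replace each edge $v_iv_{i+1}$ of a $k$-cycle by two
paths $v_ia_iv_{i+1}$ and $v_ib_iv_{i+1}$ (compare the examples with edge-disjoint $4$-cycles in \cite{HLYY}). In
\eqref{mw} take $x=a_0$, $y=v_1$ and $s=f(v_0)\ge-1$. Since $f(b_0)\le s+1$ and $f(a_1),f(b_1)\le2$,
$$\Delta f(x)-\Delta f(y)\ge\frac{1+s}{2}-\frac{1+s}{4}\ge0 .$$
Equality holds for $s=-1$, $f(b_0)=0$ and $f(a_1)=f(b_1)=2$. So this graph is Ricci-flat, and its only cycle lengths
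are $4$ and $2k$. Together with Theorem \ref{t2}, this gives the following.

\begin{corollary}
Let $\Lambda$ be a finite set of integers. The nonnegatively curved graphs with no cycle length in $\Lambda$, other
than paths, cycles and stars, are finite in number if and only if $4\in\Lambda$. The same holds for Ricci-flat graphs.
\end{corollary}

Second, once $4$-cycles are allowed, no finite connected graph $J$ is excluded as an induced subgraph. Let
$V(J)=\{1,\dots,n\}$ with $n\ge2$, and let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\mathbb Z^n$.
By \cite[Theorem 3]{LLY14}, the Cayley graph of the lattice $\{z\in\mathbb Z^n:\sum z_i=0\}$ with respect to any
symmetric set of roots $\varepsilon_i-\varepsilon_j$ is Ricci-flat. If we take the roots with $ij\in E(J)$, the
vertices $\varepsilon_i-\varepsilon_1$ induce a copy of $J$. This Cayley graph is triangle-free whenever $J$ is.

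\begin{thebibliography}{99}
\bibitem{BLY} S. Bai, L. Lu and S.-T. Yau, Ricci-flat graphs with maximum degree at most 4, arXiv:2103.00941.
\bibitem{BM} B. B. Bhattacharya and S. Mukherjee, Exact and asymptotic results on coarse Ricci curvature of graphs,
arXiv:1306.6741.
\bibitem{Err} D. Cushing, R. Kangaslampi, Y. Lin, S. Liu, L. Lu and S.-T. Yau, Erratum for Ricci-flat graphs with girth
at least five, arXiv:1802.02979.
\bibitem{Cubic} D. Cushing, R. Kangaslampi, Y. Lin, S. Liu, L. Lu and S.-T. Yau, Ricci-flat cubic graphs with girth
five, arXiv:1802.02982.
\bibitem{HW} F. Han and T. Wang, Graphs with nonnegative Ricci curvature and maximum degree at most 3,
arXiv:2110.06489.
\bibitem{HLYY} W. He, J. Luo, C. Yang and W. Yuan, Ricci-flat graphs with girth four, arXiv:1807.07253.
\bibitem{HL} B. Hua and Y. Lin, Graphs with large girth and nonnegative curvature dimension condition,
arXiv:1608.07000.
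\bibitem{LY} H. Lin and Z. You, Graphs with positive Lin--Lu--Yau curvature without quadrilaterals, arXiv:2410.21887.
\bibitem{LLY11} Y. Lin, L. Lu and S.-T. Yau, Ricci curvature of graphs, {\em Tohoku Math. J.} {\bf 63} (2011),
605--627.
\bibitem{LLY14} Y. Lin, L. Lu and S.-T. Yau, Ricci-flat graphs with girth at least five, {\em Comm. Anal. Geom.}
{\bf 22} (2014), 671--687; arXiv:1301.0102.
\bibitem{MP} V. Mijailovic and M. Petrache, Lin--Lu--Yau curvature by counting: closed formulas at pairs of vertices,
arXiv:2612.06772.
\bibitem{MW} F. M\"unch and R. K. Wojciechowski, Ollivier Ricci curvature for general graph Laplacians: heat equation,
Laplacian comparison, non-explosion and diameter bounds, {\em Adv. Math.} {\bf 356} (2019), 106759.
\bibitem{Oll} Y. Ollivier, Ricci curvature of Markov chains on metric spaces, {\em J. Funct. Anal.} {\bf 256} (2009),
810--864.
\bibitem{Xia} Q. Xia, Extremal Lin--Lu--Yau curvature: graph density, girth, and short cycles, arXiv:2609.08670.
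\end{thebibliography}

\end{document}
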